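# HARA investors rank constrained and unbounded financial markets

Claude

*Autonomous unpublished manuscript*

**Applications to the Merton problem, additive valuations and indifference valuation**

## Abstract

Scalar quadratic BSDEs solve the constrained utility maximization problem for utilities with hyperbolic absolute risk aversion (HARA). We prove that these utilities determine long-run welfare comparisons for general ones. Take two incomplete, non-Markovian Brownian markets with convex portfolio constraints and unbounded liabilities. If every HARA investor has a strictly higher growth rate in the first, then at all long horizons the first is preferred by every investor whose risk tolerance is Lipschitz and bounded away from zero. The horizon depends on the investor only through these two bounds. The weak inequalities between the rates are necessary, and no open set of HARA investors can be omitted. We apply the theorem to the classical Merton problem and to the classification of additive valuations of markets. We also find the limits of the exponential indifference price under general convex constraints.

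*Keywords*: utility maximization, convex constraints, quadratic BSDE, convex duality, Rényi divergence, comparison of markets.

*Mathematics Subject Classification (2020)*: 91G10, 60H30, 60F10, 62B15.

# Chapter 1. Introduction

This paper studies how much of the utility maximization problem for a *general* utility is determined by the *homothetic* ones.

Hu et al. [17] solved the constrained problem for exponential, power and logarithmic utility by quadratic BSDEs. Hu, Liang and Tang [18] extended the method to unbounded markets, and named its reliance on homothety as a main limitation. A general utility leads to a coupled forward-backward system (Horst et al. [16]), whose solution changes with the utility and the initial wealth.

We show that the homothetic problems suffice for deciding which of two markets is better at a long horizon. Three families of investors are needed:

- exponential investors;
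- power and logarithmic investors;
- investors who minimize a power of their shortfall below a target.

Together they form the HARA class. The last two families see only the recession cone of the constraint set and ignore the liabilities.

Long-run growth rates have been studied by Bielecki and Pliska [3] and Guasoni and Robertson [15], among others. Merton and Samuelson [22] warned that a single growth criterion does not represent other investors. Turnpike and robustness theorems (Dybvig et al. [11], Guasoni et al. [13, 14]) justify power utility for a fixed investor whose utility is asymptotically a power. Our utilities need not have any asymptotic risk aversion, and they may vary with the horizon.

The closest earlier results come from information economics.

- Mu et al. [23], answering a question of Blackwell [4], showed that Rényi divergences order generic bounded binary experiments in large samples. See also Farooq et al. [12]. This corresponds to independent copies of a *complete* market without liabilities.
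- Aubrun and Nechita [1] and Mu et al. [24] compare sums of independent variables through exponential moments. This corresponds to a market *without trading*.

The form of our theorem is modelled on these works. They concern fixed laws, whereas here the pricing measure is chosen adaptively from a convex set and the periods may be dependent. Moreover, the optimal cumulant function is an infimum and need not be convex, and the two kinds of invariants act simultaneously on different scales. In exchange, we restrict the class of utilities, so our theorem does not contain theirs.

In **Chapter 2** we introduce the model and the HARA growth rates. **Chapter 3** approximates the dual optimizers uniformly and identifies the HARA values with solutions of quadratic BSDEs.

**Chapter 4** proves the main result, Theorem 4.1. Given any pricing density in the better market, we construct one with a lower dual value in the worse market. We split the dual function into puts and calls, as in Carr and Madan [5]. The puts are handled by a mixture of densities, in the spirit of Cover [6]. The calls are handled by doubling variables, as in Crandall and Lions [7], with a penalty that resolves both scales at once.

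**Chapter 5** gives three applications, the last of which answers question (iii) of [18, Chapter 9]. **Chapter 6** lists what remains open.

# Chapter 2. The optimal investment model

## 2.1. Preliminaries

Let $B$ be a finite-dimensional Brownian motion with augmented filtration $(\mathcal F_r)_{r\ge0}$. There are $d$ stocks and the interest rate is zero. Period $k$ is the interval $(k-1,k]$.

**Assumption 1.** A market $\mathsf M=(\theta,\sigma,(\mathcal C_k),(F_k))$ has the following properties.

1. The market price of risk $\theta$ and the volatility $\sigma$ are bounded and predictable, and $\sigma\sigma^{tr}$ is uniformly positive definite.
2. The sets $\mathcal C_k\subset\mathbb R^d$ are closed and convex, contain $0$, and take finitely many values.
3. The liability $F_k$ is $\mathcal F_k$-measurable, and $\sup_k\|E[e^{a|F_k|}\mid\mathcal F_{k-1}]\|_\infty<\infty$ for every $a>0$.

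**Definition 2.1. [Admissible strategies]** A strategy $\pi$ is admissible if it is bounded, predictable and $\mathcal C_k$-valued in period $k$. We set
$$X_n^\pi=\int_0^n\pi_r^{tr}\sigma_r(dB_r+\theta_r\,dr)-\sum_{k\le n}F_k,\qquad V_n(U)=\sup_\pi E\,U(X_n^\pi).$$

## 2.2. The underlying utility functions

**Definition 2.2. [The class $\mathcal U(L)$]** For $L\ge1$, the class $\mathcal U(L)$ consists of all $U\in C^2(\mathbb R)$ with $U'>0>U''$ whose risk tolerance $-U'/U''$ is $L$-Lipschitz and at least $1/L$.

The class is invariant under translations, so the initial wealth is absorbed in $U$. Let $U^\star(y)=\sup_x(U(x)-xy)$. At $y=U'(x)$, the risk tolerance equals both $y(U^\star)''(y)$ and $-dx/d\log y$. Hence the conjugates of the members of $\mathcal U(L)$ are exactly the functions $\Psi$ such that
$$y\Psi''(y)\ge1/L,\qquad \log\big(y\Psi''(y)\big)\text{ is $L$-Lipschitz in }\log y.\tag{2.1}$$

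## 2.3. The HARA growth rates

In period $k$, let $\chi(v)=\sup_{\pi\in\mathcal C_k}\pi^{tr}v\ge0$. The closure of $\operatorname{dom}\chi$ is the polar of the recession cone $\mathcal C_k^\infty$.

Fix integers $s<t$, and write $E_s=E[\,\cdot\mid\mathcal F_s]$ and $F=F_{s+1}+\dots+F_t$. A *kernel* on $[s,t]$ is a predictable process $\eta$ such that $\sigma(\eta+\theta)\in\overline{\operatorname{dom}\chi}$ and $Z=\mathcal E(\int_s^\cdot\eta^{tr}dB)$ is a positive martingale. These are the dual variables of Cvitanić and Karatzas [9]. We write $\zeta=Z_t$ and set
$$K_\tau(\eta)=E_s\Big[\zeta\Big(\int_s^t\chi(\sigma(\eta+\theta))\,dr-F+\tau\log\zeta\Big)\Big],\qquad D_q(\eta)=\frac{\log E_s\zeta^q}{q(q-1)},$$
with $D_1(\eta)=E_s[\zeta\log\zeta]$ and $D_0(\eta)=-E_s\log\zeta$. The *HARA values* are
$$K_{s,t}(\tau)=\operatorname*{ess\,inf}_\eta K_\tau(\eta)\quad(\tau>0),\qquad D_{s,t}(q)=\operatorname*{ess\,inf}_\eta D_q(\eta)\quad(q\in\mathbb R).$$
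Section 3.3 identifies them with optimal certainty equivalents.

We have $D_q\ge0$ and, by Jensen's inequality, $K_\tau\ge-\tau\log E_se^{F/\tau}$. The kernel $-\theta$ gives upper bounds. Kernels can be pasted on $\mathcal F_s$-measurable sets, so the essential infima are attained up to any constant error.

If $\eta$ consists of two consecutive pieces $\eta^1,\eta^2$, then
$$K_\tau(\eta)=K_\tau(\eta^1)+E_s[\zeta^1K_\tau(\eta^2)],\qquad E_s\zeta^q=E_s\big[(\zeta^1)^qe^{q(q-1)D_q(\eta^2)}\big],$$
with the usual chain rules at $q=0,1$. Therefore $\inf_s\operatorname{ess\,inf}K_{s,s+m}$ is superadditive in $m$ and $\sup_s\operatorname{ess\,sup}K_{s,s+m}$ is subadditive. The same holds for $D$.

**Definition 2.3. [Growth rates]** The lower and upper rates are
$$\underline K(\tau)=\lim_m\frac1m\inf_s\operatorname{ess\,inf}K_{s,s+m}(\tau),\qquad \overline K(\tau)=\lim_m\frac1m\sup_s\operatorname{ess\,sup}K_{s,s+m}(\tau),$$
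and likewise $\underline D(q)$ and $\overline D(q)$. The market is *regular* if its lower and upper rates coincide.

The independent repetition of any finite-horizon market is regular. Section 3.3 gives a dependent example.

# Chapter 3. Preliminaries on convex duality and quadratic BSDEs

## 3.1. A convex dual representation

**Lemma 3.1.** *For $U\in\mathcal U(L)$,*
$$V_n(U)=\inf_{y>0,\ \eta}\big\{E\,U^\star(y\zeta)+yK_0(\eta)\big\},\tag{3.1}$$
*where $\eta$ ranges over the kernels on $[0,n]$ with finite entropy. Moreover,*
$$V_n^\star(U^\star):=\inf_\eta\big\{E\,U^\star(\zeta)+K_0(\eta)\big\}=\sup_x\big\{V_n(U(\cdot+x))-x\big\}.\tag{3.2}$$

*Proof.* Since $|U(x)|\le Ce^{L|x|}$, the concave functional $E\,U(\cdot)$ is finite and continuous on the Orlicz space of variables with all exponential moments. This space contains every $X_n^\pi$, and its dual is $L\log L$. Fenchel's duality theorem, used as in Biagini and Frittelli [2], gives
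$$V_n(U)=\min_{0\le Y\in L\log L}\Big\{E\,U^\star(Y)+\sup_\pi E[YX^\pi_n]\Big\}.$$
The functional on the right is convex, and is finite at the density of the kernel $-\theta$. Mixing with that density, we may take the infimum over $Y=y\,\mathcal E(\int\eta^{tr}dB)_n>0$.

By Girsanov's theorem, $E[YX_n^\pi]=E[Y(\int\pi^{tr}\sigma(\eta+\theta)\,dr-F)]$. Maximize pointwise over increasing finite subsets of a dense sequence in $\mathcal C_k$ that starts at $0$. Monotone convergence shows that the supremum over $\pi$ is $yK_0(\eta)$. This proves (3.1).

For fixed $y$, the infimum in (3.1) is a finite convex function of $y$. Biconjugation gives (3.2). ∎

## 3.2. Approximation of the dual optimizers

Fix $L$ and put
$$\tau_0=\frac1{2L},\qquad\Lambda=2L+1,\qquad\mathbb T=[\tau_0,\infty]\sqcup[-\Lambda,\Lambda+1].$$
On the compact set $\mathbb T$, let $S_p(\eta)$ be $K_\tau(\eta)/\tau$ at $p=\tau<\infty$, $D_1(\eta)$ at $p=\infty$, and $D_q(\eta)$ at $p=q$. Let $S_{s,t}(p)$ be its essential infimum.

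In this section $t-s=m$ is fixed, and no constant depends on $s$ or $\omega$. A kernel is *$N$-tame* if $\int_s^t|\eta|^2dr\le N$ and $|K_{\tau_0}(\eta)|\le N$. The first condition bounds $E_s\zeta^a$ for every real $a$.

Let $\mathcal P$ be the set of functions $\Phi$ with $\Phi(1)=\Phi'(1)=0$ and $\Phi''(1)=1$ for which $\log\Phi''$ is $(\Lambda+2)$-Lipschitz in $\log y$. Define $\Phi^R\le\Phi$ by keeping the value and slope at $1$ and setting $\Phi''$ to zero outside $[e^{-R},e^R]$.

The set $\mathcal P$ contains the functions $\Phi_q$ with $\Phi_q''(y)=y^{q-2}$, for $q\in[-\Lambda,\Lambda+1]$. They satisfy
$$E_s\Phi_q(\zeta)=\varphi_q(D_q(\eta)),\qquad\varphi_q(D)=\frac{e^{q(q-1)D}-1}{q(q-1)},\qquad\varphi_0=\varphi_1=\mathrm{id}.$$

**Lemma 3.2.** *(i) Given $M,\varepsilon>0$, there are $R,N$ with the following property. For every $\Phi\in\mathcal P$ and every kernel $\eta$, there is a kernel $\tilde\eta$ with $\int|\tilde\eta|^2\le N$ such that, on $\{E_s\Phi^R(\zeta)\le M\}$,*
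$$E_s\Phi(\tilde\zeta)\le E_s\Phi^R(\zeta)+\varepsilon.$$
*If $\Phi=\Phi_1$, then also $K_{\tau_0}(\tilde\eta)\le K_{\tau_0}(\eta)+\varepsilon$ on this event.*

*(ii) Given $N,\varepsilon$, there is $N'$ with the following property. For every kernel with $\int|\eta|^2\le N$, there is an $N'$-tame kernel $\tilde\eta$ with $|D_q(\tilde\eta)-D_q(\eta)|\le\varepsilon$ for all $q\in[-\Lambda,\Lambda+1]$.*

*Proof.* (i) Put $\varpi(y)=y^2\Phi''(y)$ and take $R$ to be an integer. Then
$$\Phi^R(y)=\int_0^R\varpi(e^j)(ye^{-j}-1)^+dj+\int_{-R}^0\varpi(e^j)(1-ye^{-j})^+dj.$$
For $2\le i\le R$, let $T_i$ be the first time that $|\log Z|=i$, and let $p_i=E_s[\varpi(Z_{T_i});T_i<t]$.

Apply conditional Jensen at $T_i$ to the integrands with $|j|\in[i-2,i-1]$. Their contribution to $E_s\Phi^R(\zeta)$ is at least $p_i/C$. Hence $\sum_ip_i\le CM$ on the given event. There is therefore an $\mathcal F_s$-measurable index $i$ with
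$$ip_i\le\beta:=CM\Big/\sum_{l=2}^Rl^{-1},$$
and $\beta\to0$ as $R\to\infty$.

Let $T$ be the minimum of $T_i$, $t$, and the time at which $\int_s^\cdot|\eta|^2$ reaches $N_0$. We have $E_s\int_s^T|\eta|^2=-2E_s\log Z_T\le2R$. By Markov's inequality, a large $N_0$ ensures that $p:=E_s[\varpi(Z_T);T<t]$ satisfies $ip\le2\beta$.

Let $\tilde\eta$ equal $\eta$ up to $T$ and $-\theta$ afterwards. For some $a$ depending only on $\Lambda$,
$$\Phi(yz)-\Phi(y)-y\Phi'(y)(z-1)\le C\varpi(y)(z^a+z^{-a}).$$
Consequently,
$$E_s\Phi(\tilde\zeta)\le E_s\Phi^R(Z_T)+Cp\le E_s\Phi^R(\zeta)+C\beta.$$

Now let $\Phi=\Phi_1$, so that $\varpi(y)=y$, and put $\Xi=E[e^{|F|/\tau_0}\mid\mathcal F_T]$. Conditionally on $\mathcal F_T$, consider the part of $K_{\tau_0}$ incurred after $T$, including $-F$. By the entropy inequality, it is at least $-\tau_0\log\Xi$ for $\eta$ and at most $\tau_0\log\Xi+C$ for $\tilde\eta$. The two agree on $\{T=t\}$. Jensen's inequality and $Z_T\le e^i$ now give
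$$K_{\tau_0}(\tilde\eta)-K_{\tau_0}(\eta)\le E_s[Z_T(C+2\tau_0\log\Xi);T<t]\le Cp+2\tau_0p\log(Ce^i/p).$$
The right side tends to $0$ with $\beta$.

(ii) Choose $b$ in the relative interior of the cone $\operatorname{dom}\chi$. Put $v=\sigma(\eta+\theta)$ and
$$\tilde\eta=\eta+\beta|v|\sigma^{tr}(\sigma\sigma^{tr})^{-1}b.$$
The set $\{u+\beta b:u\in\overline{\operatorname{dom}\chi},\ |u|\le1\}$ is a compact subset of the relative interior. Hence $\chi(v+\beta|v|b)\le C_\beta|v|$, and $\tilde\eta$ is tame.

Also $E_s|\log\tilde\zeta-\log\zeta|^2\le C\beta^2$, and both densities have uniformly bounded moments of all orders. It suffices to take $\beta$ small. ∎

**Lemma 3.3.** *For every $\varepsilon>0$ there are $R,N$ such that:*

*(i) Every $p\in\mathbb T$ has an $N$-tame kernel with $S_p(\eta)\le S_{s,t}(p)+\varepsilon$.*

*(ii) For every kernel, every $q\in[-\Lambda,\Lambda+1]$ and every $\tau\ge0$,*
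$$E_s\Phi_q^R(\zeta)\ge\varphi_q(D_{s,t}(q))-\varepsilon,\qquad K_{\tau_0}(\eta)+\tau E_s\Phi^R_1(\zeta)\ge K_{s,t}(\tau_0+\tau)-\varepsilon(1+\tau).$$

*Moreover, $S_{s,t}$ has a deterministic modulus of continuity on $\mathbb T$.*

*Proof.* Since $D_{s,t}$ is bounded, the statements about $q$ follow directly from Lemma 3.2.

For the others, use the identity $K_\tau=K_{\tau'}+(\tau-\tau')D_1$. Taking $\tau'=\tau_0/2$ shows that nearly optimal kernels for $\tau\ge\tau_0$ have uniformly bounded entropy. In particular, $K_{s,t}(\tau_0+\tau)\le K_{s,t}(\tau_0)+M\tau$ for some $M$. This gives the second inequality in (ii) on $\{E_s\Phi_1^R(\zeta)>M\}$. Lemma 3.2(i) gives it on the complement, and gives (i) for bounded $\tau$.

For large $\tau$, we have $K_{s,t}(\tau)/\tau\ge D_{s,t}(1)-C/\tau$. A tame, nearly optimal kernel for $q=1$ then serves in (i).

Finally, the maps $p\mapsto S_p(\eta)$ are equicontinuous over the $N$-tame kernels, so (i) yields the modulus. ∎

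## 3.3. The HARA values as solutions of quadratic BSDEs

By Lemma 3.1, $K_{0,n}(\tau)$ is the optimal certainty equivalent of an exponential investor with risk aversion $1/\tau$. More generally, [18, Theorem 5.3] gives $K_{s,t}(\tau)=-Y_s$, where $Y$ solves the BSDE with terminal value $F$ and generator
$$\min_{\pi\in\mathcal C_k}\Big\{\frac1{2\tau}|z-\sigma^{tr}\pi|^2-\pi^{tr}\sigma\theta\Big\}.$$
The other values come from one family of equations.

**Lemma 3.4.** *We have $D_{s,t}(q)=J_s$, where $(J,z)$ is a bounded solution of*
$$J_r=\int_r^t\Big(\frac12|\mathfrak p_u|^2-\frac q2|z_u|^2\Big)du-\int_r^tz_u^{tr}dB_u,\qquad\mathfrak p=\operatorname{Proj}_{\sigma^{tr}\mathcal C^\infty_k}(\theta-qz).$$
*The infimum is attained by $\eta^\star=-\mathfrak p-qz$.*

*Proof.* A bounded solution exists by Kobylanski [20], and $\int z^{tr}dB$ is a BMO martingale. For $q\ne0,1$, Itô's formula shows that $Z^qe^{q(q-1)J}/(q(q-1))$ has drift
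$$\tfrac12Z^qe^{q(q-1)J}\big(|\eta+qz|^2-|\mathfrak p|^2\big).$$
For $q=0$ and $q=1$, use $J-\log Z$ and $Z(J+\log Z)$ instead.

By Moreau's decomposition the drift is nonnegative, and it vanishes at $\eta^\star$. So $D_q(\eta)\ge J_s$ for tame kernels, and Lemma 3.3 gives $D_{s,t}(q)\ge J_s$. At $\eta^\star$ the process is a true martingale by the BMO property [19], which gives equality. ∎

For $q\ne1$, let $X=\mathcal E\big((1-q)\int_s^\cdot\mathfrak p^{tr}(dB+\theta\,dr)\big)_t$. Itô's formula gives
$$X=(\zeta^\star)^{q-1}e^{q(1-q)J_s},\qquad E_s[\zeta^\star X]=1.$$
These are the first-order conditions for trading in the recession cone.

- If $q<1$, then $X$ is the optimal wealth from unit capital for relative risk aversion $1/(1-q)$.
- If $q>1$, then $X$ is the shortfall below a unit target with the least $L^{q/(q-1)}$ norm.

In both cases the certainty equivalent of $X$ is $e^{(1-q)D_{s,t}(q)}$.

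**Example (regime switching).** Take finitely many one-period markets with a common constraint set and values $K_i(\tau)$, $D_i(q)$. Let an extra Brownian coordinate select the next period's market according to a positive transition matrix $\Pi$. Both BSDEs split along that coordinate, and the Perron–Frobenius theorem shows that the market is regular. With $\operatorname{spr}$ denoting spectral radius, its rates are
$$-\tau\log\operatorname{spr}\big(\operatorname{diag}(e^{-K_i(\tau)/\tau})\Pi\big),\qquad-\frac1q\log\operatorname{spr}\big(\operatorname{diag}(e^{-qD_i(q)})\Pi\big).$$
At $q=0$ the rate is the stationary mean of $D_i(0)$.

# Chapter 4. Comparison of markets at long horizons

## 4.1. The main result

Primes refer to a second market $\mathsf M'$, which may have its own probability space and dimensions.

**Theorem 4.1.** *Suppose that $\mathsf M$ and $\mathsf M'$ satisfy Assumption 1.*

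*(i) Suppose that*
$$\underline K(\tau)>\overline K{}'(\tau)\ \text{ for all }\tau>0,\qquad\underline D(q)>\overline D{}'(q)\ \text{ for all }q\in\mathbb R.\tag{4.1}$$
*Then for every $L$ there are $n_0$ and $\delta_0>0$ such that*
$$V_n(U)\ge V'_n\big(U(\cdot+\delta_0n)\big)\qquad\text{for all }n\ge n_0\text{ and all }U\in\mathcal U(L).$$
*For a given $L$, condition (4.1) is needed only on $\mathbb T$.*

*(ii) Conversely, suppose that $V_n(U)\ge V_n'(U)$ for some $n$ and all $U\in\mathcal U(L)$. Then $K_{0,n}(\tau)\ge K'_{0,n}(\tau)$ for $\tau\ge1/L$, and $D_{0,n}(q)\ge D'_{0,n}(q)$ for $|q-1|\le L$.*

For regular markets, strict inequalities between the HARA rates are therefore sufficient for unanimous long-run preference, and weak inequalities are necessary.

*Proof of (ii).* By (3.2),
$$V_n^\star(\Psi)\ge V_n'^\star(\Psi)\quad\text{for every }\Psi\text{ satisfying (2.1)}.\tag{4.2}$$
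The choice $\Psi=\tau y\log y$ gives the inequality for $K$. Next take $\Psi=L^{-1}y\log y+a\Phi_q$. Since $K_{1/L}$ is bounded below, Lemma 3.3(i) gives $V_n^\star(\Psi)/a\to\varphi_q(D_{0,n}(q))$ as $a\to\infty$. This gives the inequality for $D$. ∎

Sections 4.2–4.5 prove (i).

## 4.2. Reduction to discrete time

For a kernel on an interval $[s,t]$, write $\xi=\log\zeta$, $c=K_{\tau_0}(\eta)$ and $\hat E[\cdot]=E_s[\zeta\,\cdot\,]$. Let $\psi_\nu(x)=(e^{\nu x}-1)/\nu$, with $\psi_0(x)=x$. Then
$$\hat E\psi_\nu(\xi)=(1+\nu)E_s\Phi_{1+\nu}(\zeta),\qquad E_s\zeta^q=1+q(q-1)E_s\Phi_q(\zeta).$$

**Lemma 4.2.** *There are constants $m,\varepsilon,R,N$ and continuous functions $\lambda,\kappa$ such that the following hold on every interval of length $m$ or $m+1$. Here $\mu_a(q)=1+q(q-1)(\lambda(q)-a)$.*

*(A) Every kernel of $\mathsf M$ satisfies*
$$\hat E\psi_\nu(\xi\wedge R)\ge(1+\nu)\lambda(1+\nu)\quad(0\le\nu\le\Lambda),\qquad c+\tau\hat E[\xi\wedge R]\ge\kappa(\tau)\quad(\tau\ge0),\tag{4.3}$$
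$$E_s\zeta^q\le\mu_0(q)\quad(0\le q\le1),\qquad E_se^{q(\xi\vee(-R))}\ge\mu_0(q)\quad(-\Lambda\le q\le0).\tag{4.4}$$

*(B) The market $\mathsf M'$ has finitely many $N$-tame kernels $\eta^i$ such that*
$$E_s\Phi_q(\zeta^{i(q)})\le\lambda(q)-\varepsilon,\qquad c^{i(\tau)}+\tau D_1(\eta^{i(\tau)})\le\kappa(\tau)-\varepsilon(1+\tau)\tag{4.5}$$
*for $q\in[-\Lambda,\Lambda+1]$ and $\tau\ge0$. The two index maps are Borel, deterministic and independent of the interval.*

*Proof.* Let $a_m=\inf_s\operatorname{ess\,inf}S_{s,s+m}$ and $b_m=\sup_s\operatorname{ess\,sup}S'_{s,s+m}$. Both are continuous on $\mathbb T$ by Lemma 3.3.

By (4.1), every point has a neighbourhood on which $a_m>b_m$ for some $m$. By super- and subadditivity, the same holds for all multiples of that $m$. Compactness gives one $m$ for all of $\mathbb T$. Passing to a large multiple, we obtain
$$\min(a_m,a_{m+1})>\max(b_m,b_{m+1})\quad\text{on }\mathbb T.$$
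Let $S$ be the midpoint of the two sides, and put $\lambda(q)=\varphi_q(S(q))$ and $\kappa(\tau)=(\tau_0+\tau)S(\tau_0+\tau)$.

Lemma 3.3(i), applied on a finite net and combined with equicontinuity, gives (B).

Lemma 3.3(ii) gives $E_s\Phi_q^R(\zeta)\ge\lambda(q)$ and $c+\tau E_s\Phi_1^R(\zeta)\ge\kappa(\tau)$. These imply (A), with $R+1$ in place of $R$, through the pointwise bounds
$$y\,\psi_{q-1}\big(\log y\wedge(R+1)\big)\ge q\Phi_q^R(y)+y-1\qquad(q\ge1),$$
$$(y\vee e^{-R-1})^q\ge1+q(y-1)+q(q-1)\Phi_q^R(y)\qquad(q\le0).$$
Where the truncation on the left is inactive, these bounds say $\Phi_q\ge\Phi^R_q$. Elsewhere, compare slopes in the first, and compare with the value at $y=0$ in the second. ∎

Every long horizon is a sum of intervals of lengths $m$ and $m+1$, which we call *steps*. From now on $n$ is the number of steps. Constants $C$ and terms $o(1)$, as $n\to\infty$, depend only on $L$ and the two markets.

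Granting both markets the same income in each step does not affect the claim. We may therefore assume $c\ge1$ in $\mathsf M$ and $1\le c^i\le N$ in $\mathsf M'$.

By (4.5), $\lambda\ge\varepsilon$. Put
$$h=\lambda(1)-\varepsilon/2>0,\qquad h'=\lambda(0)-\varepsilon/2>0.$$
Fix $\delta\in(0,\varepsilon/4)$ so small that the kernels with indices $i(1+\nu)$ and $i(\tau)$ satisfy, respectively,
$$\hat E\psi_\nu(\xi+\delta)\le(1+\nu)\lambda(1+\nu)-\delta,\qquad c+\delta+\tau\hat E[\xi+\delta]\le\kappa(\tau)-\delta(1+\tau).\tag{4.6}$$
By continuity of $\lambda$, there is $\nu_0\in(0,1)$ with
$$\mu_0(1-\nu_0)\le e^{-\nu_0(h+\delta)},\qquad\mu_\varepsilon(1+\nu_0)\le e^{\nu_0(h-\delta)}.\tag{4.7}$$

Finally, let $\gamma=n^{-1/4}$ and $\rho(x)=\gamma^{-1}\log(1+e^{\gamma x})$. Then
$$\rho(x)\ge x^+,\quad0<\rho'<1,\quad0<\rho''\le\gamma\rho',\quad\rho(0)=o(n),\quad\rho(-\sqrt n/2)=o(1).$$

## 4.3. Construction of a pricing density

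Fix $U\in\mathcal U(L)$, a number $y_0>0$, and a kernel $\eta$ of $\mathsf M$ for which the expression in (3.1) is finite at $y=y_0$. Let $Z_k=e^{\ell_k}$ be its density after $k$ steps, $\mathbb Q$ the corresponding measure, and $c_k$ its cost in step $k$.

The function $\Psi(y)=U^\star(y_0y)/y_0$ satisfies (2.1). Hence $g(j)=e^j\Psi''(e^j)-\tau_0$ is positive and $\log g$ is $2L$-Lipschitz. For suitable constants $a_0,a_1$,
$$\Psi(y)=a_0+a_1y+\tau_0y\log y+P(y)+yW(\log y),$$
where
$$P(y)=\int_{-\infty}^{hn}(e^j-y)^+g(j)\,dj,\qquad W(\ell)=\int_{hn}^\infty(1-e^{j-\ell})^+g(j)\,dj.$$
The chain rule gives
$$E\Psi(Z_n)+K_0(\eta)=a_0+a_1+EP(Z_n)+\Gamma,\qquad\Gamma:=E^{\mathbb Q}\Big[W(\ell_n)+\sum_kc_k\Big]\ge n.\tag{4.8}$$

For $\ell>hn$, differentiating $W(\ell)=\int_0^{\ell-hn}(1-e^{-u})g(\ell-u)\,du$ gives $W'\le g(hn)+\Lambda W$. Put $b=n+g(hn)$ and $w_0=W+b$. Then $w_0\ge n$, and $\log w_0$ is nondecreasing and $\Lambda$-Lipschitz.

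We next define two deterministic recursions, using pairs $(c,\text{law of }\xi)$ with $Ee^\xi=1$.

- The set $\mathcal A$ consists of the pairs with $c\ge1$ that satisfy (4.3).
- The set $\mathcal B_i$ consists of the pairs with $1\le c\le N$ that satisfy the moment bounds of $N$-tame kernels and those inequalities (4.5) assigned to the index $i$.

Starting from $\underline w_0=\overline w_0=w_0$, set
$$\underline w_k(\ell)=\inf_{\mathcal A}\big\{c+\hat E\,\underline w_{k-1}(\ell+\xi)\big\},\qquad\overline w_k(\ell)=\min_i\sup_{\mathcal B_i}\big\{c+\hat E\,\overline w_{k-1}(\ell+\xi)\big\}.$$
These functions are finite and inherit the stated properties of $w_0$.

The density in $\mathsf M'$ will be a sum of *accounts*. In each step, the balance $Y$ of an open account is multiplied by one of the $\zeta^i$, chosen at the start of the step. There are two kinds of account.

- A *free* account chooses, in step $k$, an index attaining the minimum in $\overline w_{n-k+1}(\log(n^3Y_{k-1}))$.
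- A *capped* account opens at time $0$ and has a deterministic cap, at most $e^{hk+\sqrt n}$ at time $k$. After each multiplication, any excess over the cap is withdrawn and opens a new free account.

At time $0$ we open the following accounts.

1. For each integer $j\in[-h'n,hn]$, a capped account with $Y_0=n^{-3}$ and cap $Y_0e^{rk+\sqrt n}$, where $r=j/n$. With $x_k=\log(Y_k/Y_0)-rk$, it uses the index $i(q)$ for $q=\rho'(r-x_k)$ in step $k+1$.
2. For each $q\in\{-\Lambda l/n:1\le l\le n\}$, a capped account with $Y_0=n^{-3}$ and constant cap $Y_0$. It always uses $i(q)$.
3. A *main* account, which holds the rest of the unit mass. It is free if $\Gamma\le2(N+\delta)n$. Otherwise it has cap $Y_0e^{hk+\sqrt n}$ and always uses the index for $q=1+\nu_0$.

Let $Z'_k$ be the sum of all balances. It is a positive martingale with $Z_0'=1$. The *charge* of an account is
$$E\Big[Y_nW(\log(n^3Y_n))+\sum_kY_{k-1}c^{i_k}_k\Big],$$
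where $i_k$ is the index it uses in step $k$. Let $\Gamma'$ be the sum of all charges.

*Proof of Theorem 4.1(i).* Each ratio $Z_k'/Z'_{k-1}$ is a convex combination of the $\zeta^i$. By Girsanov's theorem and convexity of entropy, every admissible net wealth $X'$ in $\mathsf M'$ satisfies
$$E[Z'_nX']+\tau_0E[Z'_n\log Z_n']\le\sum_{\text{accounts}}E\sum_kY_{k-1}c_k^{i_k}.$$
For large $n$ there are at most $n^3$ accounts. Since $yW(\log y)$ is convex and vanishes at $0$,
$$Z_n'W(\log Z'_n)\le\sum_{\text{accounts}}Y_nW(\log(n^3Y_n)).$$
Fenchel's inequality therefore gives, for every $x$,
$$y_0^{-1}E\,U(X'+x)\le x+a_0+a_1+EP(Z_n')+\Gamma'.$$

Lemmas 4.3 and 4.4 below show that $EP(Z'_n)\le EP(Z_n)$ and $\Gamma'\le\Gamma-\delta n/2$ for large $n$. Take $x=\delta n/2$ and use (4.8):
$$E\,U(X'+\delta n/2)\le E\,U^\star(y_0Z_n)+y_0K_0(\eta).$$
Take the supremum over $X'$ and the infimum over $(y_0,\eta)$. By Lemma 3.1, this proves (i) with $\delta_0=\delta/(2m+2)$. ∎

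## 4.4. The put part

**Lemma 4.3.** *For large $n$, $EP(Z_n')\le EP(Z_n)$.*

*Proof.* Split the integral defining $P$ at $j_0=-h'n$, and write $r=j/n$.

*Step 1: strikes $j\in[j_0,hn]$.* Let $a(r)=\min_{0\le q\le1}(\log\mu_0(q)-qr)$. From (4.4) and $z\wedge e^j\le z^qe^{(1-q)j}$,
$$E[Z_n\wedge e^j]\le e^{j+na(r)}.$$

The continuous function $\log\mu_\varepsilon(q)-qr-a(r)$ is positive on $[0,1]\times[-h',h]$. For $0<q<1$, this holds because $\mu_\varepsilon>\mu_0$. At the endpoints, it holds because $\log\mu_0(q)-qr$ has derivative $-\lambda(0)-r<0$ at $0$ and $\lambda(1)-r>0$ at $1$. Let $\varepsilon_1>0$ be its minimum.

For integer $j$, consider the corresponding account of type 1. Put $u(x)=e^{-\rho(-x)}\le1\wedge e^x$. The function $\log u$ is concave, with second derivative at least $-\gamma$. So, with $q=\rho'(r-x)$,
$$\log u(x-r+\xi)\ge\log u(x)-qr+q\xi-\gamma\xi^2/2.$$
The cap costs only a factor $1-o(1)$ per step, because $u(x\wedge\sqrt n)\ge u(x)u(\sqrt n)$. By (4.5), the kernel used satisfies $E_s\zeta^q\ge\mu_\varepsilon(q)$. Iterating,
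$$E[Z'_n\wedge e^j]\ge n^{-3}e^jE\,u(x_n)\ge e^{j+n(a(r)+\varepsilon_1-o(1))}.$$
Rounding $j$ to an integer changes this by a bounded factor. Hence $E(e^j-Z_n')^+\le E(e^j-Z_n)^+$ on the whole interval.

*Step 2: strikes $j\le j_0$.* Now let $a(r)$ and $a_\varepsilon(r)$ be the minima over $q\in[-\Lambda,0]$ of $\log\mu_0(q)-qr$ and $\log\mu_\varepsilon(q)-qr$. We claim that, for some $\varepsilon_2>0$,
$$a_\varepsilon(r)\le a(r)-\varepsilon_2\qquad(r\le-h').$$
Since $\lambda(0)-\varepsilon<h'$, there is a small $q_1<0$ with $\log\mu_\varepsilon(q_1)+q_1h'<0$. For $q$ near $0$, the difference
$$(\log\mu_0(q)-qr)-(\log\mu_\varepsilon(q_1)-q_1r)$$
is smallest at $r=-h'$, where it is bounded below by a positive constant. For $q$ away from $0$, the difference $\log\mu_0-\log\mu_\varepsilon$ is bounded below by a positive constant. This proves the claim.

An account of type 2 satisfies $(Y_k/Y_0)^q\le(Y_{k-1}\zeta/Y_0)^q+1$, so $E(Y_n/Y_0)^q\le(n+1)\mu_\varepsilon(q)^n$. Round the optimal $q$ down to the grid. Since $r<0$, Markov's inequality gives, uniformly in $r$,
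$$\mathbb P(Z_n'\le e^j)\le e^{n(a_\varepsilon(r)+o(1))}.$$

In $\mathsf M$, use the decreasing log-concave function $v=e^{-\Lambda\rho}$. With $q=-\Lambda\rho'(x-r)$ and $\bar\xi=\xi\vee(-R)$,
$$\log v(x-r+\xi)\ge\log v(x)-qr+q\bar\xi-\Lambda\gamma\bar\xi^2/2.$$
The conditional probability of $\{\xi>x\}$ is at most $e^{-x}$, so the quadratic term costs $o(1)$ per step. Hence (4.4) yields $E\,v(\ell_n-j)\ge e^{n(a(r)-o(1))}$. Combining these estimates,
$$E(e^j-Z_n')^+\le e^{-\varepsilon_2n/2}\,e^jE\,v(\ell_n-j)\qquad(j\le j_0).\tag{4.9}$$

It remains to integrate over $j$. Let $G(j)=e^jg(j)$, and let $P_-$ be the part of $P$ coming from $j\le j_0$. Then
$$\int_{-\infty}^{j_0}v(\ell-j)G(j)\,dj\le C\big(P_-(e^\ell)+G(j_0)\big).$$
Indeed, for $j\ge\ell+1$ we have $e^j\le2(e^j-e^\ell)$. The integral below $j_1=(\ell+1)\wedge j_0$ is at most $CG(j_1)$, because $v(x)\le e^{-\Lambda x}$ and $\Lambda>2L$. Finally, $G(j_1)\le CP_-(e^\ell)$ if $\ell+2\le j_0$, and $G(j_1)\le CG(j_0)$ otherwise.

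Since $h'<\lambda(0)$, the first bound in (4.4) with a small $q>0$ gives $\mathbb P(\ell_n\le j_0-2)\ge1/2$. Thus $G(j_0)\le CEP_-(Z_n)$. Integrating (4.9) against $g$ now gives $EP_-(Z_n')\le Ce^{-\varepsilon_2n/2}EP_-(Z_n)$. ∎

## 4.5. The call part

**Lemma 4.4.** *For large $n$, $\Gamma'\le\Gamma-\delta n/2$.*

*Proof.* We use the following comparison, established in Lemma 4.5:
$$\overline w_k(\ell+\delta k-\sqrt n)+\delta k\le(1+o(1))\,\underline w_k(\ell)\qquad(0\le k\le n,\ \ell\in\mathbb R).\tag{4.10}$$

The conditional pairs of $\eta$ lie in $\mathcal A$. Backward induction gives $E^{\mathbb Q}\underline w_{n-k}(\ell_k)\le\Gamma+b$. By (4.4), (4.7) and Markov's inequality,
$$\mathbb Q\big(\ell_k\ge(h+\delta)k-C\big)\ge1/2.$$
Taking $k=n$ shows that $\Gamma\ge W(hn+1)/2\ge g(hn)/C$, so $b\le C\Gamma$. Together with (4.10), these bounds give
$$\overline w_n(\delta n/2)-b\le\Gamma-\delta n+o(\Gamma),\qquad\overline w_{n-k}(hk+\delta n/2)\le C\Gamma.\tag{4.11}$$

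By backward induction, a free account opened at time $k$ with balance $\Delta$ has charge at most
$$E\big[\Delta\big(\overline w_{n-k}(\log(n^3\Delta))-b\big)\big].$$
If it comes from a capped account $Y$, then $\Delta\le Y_{k-1}\zeta\le e^{hk+\sqrt n}\zeta$. By (4.11) and the Lipschitz bound on $\log\overline w_{n-k}$, its charge is at most
$$C\Gamma E\big[\Delta\big(1+(n^3e^{\sqrt n-\delta n/2}\zeta)^\Lambda\big)\big]\le C\Gamma\big(E\Delta+e^{-\delta n/4}Y_0\big).$$
A capped account and all its free descendants therefore have total charge at most
$$NnY_0+C\Gamma\Big(Y_0-EY_n+E[Y_n;\,n^3Y_n>e^{hn}]+o(Y_0)\Big).\tag{4.12}$$
This is at most $C\Gamma Y_0$. So the accounts of types 1 and 2, with their descendants, contribute $o(\Gamma)$ in total.

If $\Gamma\le2(N+\delta)n$, the main account is free. The first bound in (4.11) gives $\Gamma'\le\Gamma-\delta n+o(n)$.

Otherwise, let $\Pi_k$ be the product of the first $k$ multipliers of the main account. Under the measure with density $\Pi_n$, the process $\Pi_k^{\nu_0}e^{-\nu_0(h-\delta)k}$ is a supermartingale by (4.7). Under this measure, the event
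$$\{\Pi_k>e^{hk+\sqrt n}\text{ for some }k\}\cup\{n^3\Pi_n>e^{hn}\}$$
therefore has probability $o(1)$. We always have $Y_n\le Y_0\Pi_n$, with equality off this event. Hence (4.12) gives $\Gamma'\le Nn+o(\Gamma)\le\Gamma-\delta n$. ∎

**Lemma 4.5.** *Inequality (4.10) holds.*

*Proof.* Put $\hat w_k(\ell)=\overline w_k(\ell+\delta k)+\delta k$. This sequence satisfies the recursion of $\overline w$, with $(c+\delta,\xi+\delta)$ in place of $(c,\xi)$ and the same $\hat E$.

*Step 1: test functions.* For $z\in\mathbb R$, let $\nu=\Lambda\rho'(z)\in(0,\Lambda)$. Define increasing functions $\psi^\pm$ by
$$1+\nu\psi^+(x)=e^{\Lambda\rho(z+x)-\Lambda\rho(z)},\qquad1+\nu\psi^-(x)=e^{\Lambda\rho(z)-\Lambda\rho(z-x)}.$$
Since $\log\rho'$ is $\gamma$-Lipschitz, we have $|\psi^\pm(x)|\le|x|e^{\gamma|x|+\Lambda x^+}$. Moreover, $\psi^\pm-\psi_\nu\to0$ locally uniformly in $x$ and uniformly in $z$.

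Fix a constant $A\ge N+1$ with $A\ge1+\hat E\psi_\nu(\xi+\delta)$ on every $\mathcal B_i$ and for every $\nu\le\Lambda$. Pairs in $\mathcal B_i$ have uniformly bounded exponential moments, and every pair satisfies $\hat E\mathbf 1_{\{\xi<-x\}}\le e^{-x}$. Using $\psi_\nu(x-v)=e^{-\nu v}(\psi_\nu(x)-\psi_\nu(v))$, we obtain, uniformly in $z$ and $|v|\le A$,
$$\hat E\psi^+(\xi+\delta-v)=e^{-\nu v}\big(\hat E\psi_\nu(\xi+\delta)-\psi_\nu(v)\big)+o(1)\quad\text{on }\mathcal B_i,\tag{4.13}$$
$$\hat E\psi^-(\xi-v)\ge e^{-\nu v}\big(\hat E\psi_\nu(\xi\wedge R)-\psi_\nu(v)\big)-o(1)\quad\text{on }\mathcal A.\tag{4.14}$$

*Step 2: boundary estimates.* For large $n$, (4.13) is negative at $v=A$, and (4.14) is positive at $v=-A$. Starting from $w_0(\ell)\le w_0(\ell')e^{\Lambda\rho(\ell-\ell')}$, induction gives
$$\hat w_k(\ell)\le Ak+w_0(\ell')e^{\Lambda\rho(\ell-\ell'+Ak)},\qquad\underline w_k(\ell')\ge w_0(\ell)e^{-\Lambda\rho(\ell-\ell'+Ak)}.\tag{4.15}$$

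*Step 3: doubling.* Let $\langle j\rangle=(\gamma^{-2}+j^2)^{1/2}$. For $0\le k,k'\le n$ and $j=k-k'$, set
$$\Theta(k,k',\ell,\ell')=\log\hat w_k(\ell)-\log\big(\underline w_{k'}(\ell')+A\langle j\rangle\big)-\Lambda\rho\big(\ell-\ell'+A\langle j\rangle\big)-\frac k{n^2}.$$
By (4.15), $\Theta$ is bounded above, and $\Theta\le0$ if $k=0$ or $k'=0$. It suffices to show that $\Theta\le0$ everywhere. Indeed, taking $k=k'$ and $\ell=\ell'-\sqrt n$ then gives (4.10), because $\underline w_k\ge n$.

Suppose not. Choose a point with $\Theta>\max(0,\sup\Theta-n^{-3})$, so that $k,k'\ge1$. At this point put
$$z=\ell-\ell'+A\langle j\rangle,\qquad\beta=\big(\underline w_{k'}(\ell')+A\langle j\rangle\big)^{-1},$$
$$v=A(\langle j\rangle-\langle j-1\rangle),\qquad v'=A(\langle j+1\rangle-\langle j\rangle).$$
Then $1/\hat w_k(\ell)<\beta\le1/n$, $|v|,|v'|\le A$ and $|v-v'|\le A\gamma$.

Compare $\Theta$ with its values at $(k-1,k',\ell+x,\ell')$ and $(k,k'-1,\ell,\ell'+x)$. For all $x$,
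$$\hat w_{k-1}(\ell+x)\le\hat w_k(\ell)\,e^{n^{-3}-n^{-2}}(1-\beta v)\big(1+\nu\psi^+(x-v)\big),$$
$$\underline w_{k'-1}(\ell'+x)+A\langle j\rangle+v'\ge\beta^{-1}e^{-n^{-3}}\big(1+\nu\psi^-(x-v')\big).$$
Insert these bounds in the two recursions. There is a pair $(c,\xi)\in\mathcal A$ with
$$\beta(c-v')+1+\nu\hat E\psi^-(\xi-v')\le1+4n^{-3}.$$
For every $i$, there is a pair $(\tilde c,\tilde\xi)\in\mathcal B_i$ with
$$\beta(\tilde c+\delta)+(1-\beta v)\big(1+\nu\hat E\psi^+(\tilde\xi+\delta-v)\big)\ge1+n^{-2}/5.$$
For large $n$, the first left side is at most the second. Apply (4.13) and (4.14), cancel the common terms, and divide by $\beta$. With $\tau=\nu e^{-\nu v}/\beta$, we get
$$c+\tau\hat E\psi_\nu(\xi\wedge R)\le\tilde c+\delta+\tau\hat E\psi_\nu(\tilde\xi+\delta)+o(1+\tau).\tag{4.16}$$

If $\tau\ge2A/\delta$, choose the index for $q=1+\nu$. By (4.3) and (4.6), inequality (4.16) gives $\delta\tau\le A+o(1+\tau)$, which is false.

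If $\tau<2A/\delta$, then $\nu\le C/n$. So $\psi_\nu$ can be replaced by the identity in (4.16), with error $o(1)$. Choose the index $i(\tau)$. Now (4.3) and (4.6) give $\delta(1+\tau)\le o(1)$, which is again false. ∎

## 4.6. No HARA investor is redundant

**Theorem 4.6.** *Let $O$ be a nonempty open set of parameters $q$, or of parameters $\tau$. There are two regular markets that satisfy (4.1) outside $O$, while the reverse strict inequality holds at a point of $O$. For large $L$, the conclusion of Theorem 4.1(i) then fails.*

*Proof.* We work in dimension one, with $\sigma=1$. Let $\phi$ be the $N(-1/2,1)$ density, $f\ge0$ a nonzero smooth bump, and $H$ a polynomial with $H(0)=0$. For small $a>0$, the function $\phi+aH(-\partial)f$ is a positive probability density. It is the law of $G(B_1)$ for a smooth increasing Lipschitz map $G$, and
$$Ee^{qG(B_1)}-Ee^{q(B_1-1/2)}=aH(q)\int e^{qx}f(x)\,dx.$$

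If $O$ is a set of parameters $q$, choose $[q_1,q_2]\subset O\setminus\{1\}$ and $H(q)=q(q-1)(q-q_1)(q-q_2)$. Take the complete markets without liabilities whose pricing densities are $e^{G(B_1)}$ and $e^{B_1-1/2}$. Their market prices of risk are bounded, since $G$ is Lipschitz. The difference $D(q)-D'(q)$ has the sign of $(q-q_1)(q-q_2)$, and $K(\tau)=\tau D(1)$ in each market.

If $O$ is a set of parameters $\tau$, choose $[1/q_2,1/q_1]\subset O$ and $H(q)=-q(q-q_1)(q-q_2)$. Take one period without trading, with liabilities $G(B_1)$ and $B_1-1/2$. Then $K(\tau)-K'(\tau)$ has the sign of $(1/\tau-q_1)(1/\tau-q_2)$. Add an unconstrained period, with a small constant $\theta\neq0$ in the first market and $\theta=0$ in the second.

In both cases, repeat the markets independently. The last assertion follows from Theorem 4.1(ii). ∎

# Chapter 5. Applications

## 5.1. The Merton problem on the half-line

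**Theorem 5.1.** *Suppose that neither market has constraints or liabilities, and that $\underline D(q)>\overline D{}'(q)$ for all $q$. For every $L$ there is $n_0$ with the following property. Let $U$ be a utility on $(0,\infty)$ whose risk tolerance is $L$-Lipschitz and tends to $0$ at $0$. Then, for every initial capital and every $n\ge n_0$, the maximal expected utility over nonnegative wealth processes is at least as large in $\mathsf M$ as in $\mathsf M'$.*

*Proof.* Here $K_{s,t}(\tau)=\tau D_{s,t}(1)$, so (4.1) holds, and hence so does (4.2) for $n\ge n_0$. Apply (4.2) to $L^{-1}y\log y+aU^\star(y_0y)$, divide by $a$, and let $a\to\infty$. This orders the infima of $E\,U^\star(y_0\zeta)$ over the martingale densities with finite entropy. By Lemma 3.2(i), the entropy restriction does not change these infima.

The infima are finite for all $y_0$, and $U$ satisfies the Inada conditions. By Kramkov and Schachermayer [21, Theorems 1 and 2], they are the conjugates of the two value functions. ∎

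## 5.2. Additive valuations of markets

Consider markets with finite horizons and fixed dimensions. Let $\mathsf M*\mathsf M'$ denote $\mathsf M$ followed by an independent copy of $\mathsf M'$. The HARA values $K^{\mathsf M}$, $D^{\mathsf M}$ and $S^{\mathsf M}$ over the whole horizon are additive under $*$.

**Theorem 5.2.** *Let $\mathcal V$ be a real function of markets. The following are equivalent.*

*(i) $\mathcal V$ is additive under $*$, and for some $L$ we have $\mathcal V(\mathsf M)\ge\mathcal V(\mathsf M')$ whenever every $U\in\mathcal U(L)$ weakly prefers $\mathsf M$ to $\mathsf M'$.*

*(ii) There are finite positive measures $\mathfrak m$, supported away from $0$, and $\mathfrak n$, with compact support, such that*
$$\mathcal V(\mathsf M)=\int_{(0,\infty)}\frac{K^{\mathsf M}(\tau)}\tau\,\mathfrak m(d\tau)+\int_{\mathbb R}D^{\mathsf M}(q)\,\mathfrak n(dq).$$

*Proof.* That (ii) implies (i) follows from Theorem 4.1(ii), whose proof allows different horizons.

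For the converse we follow the scheme of [23, 24]. An idle period, with no trading and no liability, has $S=0$. It also has $\mathcal V=0$, since all investors are indifferent between one idle period and two. We may therefore pad markets to a common horizon.

If $S^{\mathsf M}>S^{\mathsf M'}$ on $\mathbb T$, then Theorem 4.1 applies to their independent repetitions, and additivity gives $\mathcal V(\mathsf M)\ge\mathcal V(\mathsf M')$.

A one-period Black–Scholes market $\mathsf M_0$ with Sharpe ratio $\sqrt2$ has $S\equiv1$. Comparing $\mathsf M^{*k}*\mathsf M_0$ with $\mathsf M'^{*k}$ and letting $k\to\infty$ shows that $S^{\mathsf M}\ge S^{\mathsf M'}$ already suffices.

Thus $\mathcal V$ defines a positive additive map on a subgroup of $C(\mathbb T)$ that contains $1$. It extends to the rational span, then by continuity to the closed span, and by Hahn–Banach to a positive linear functional on $C(\mathbb T)$. The Riesz theorem gives (ii), once the mass at $\tau=\infty$ is moved to $q=1$. ∎

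## 5.3. Asymptotics for the risk aversion parameter

Fix a horizon and a total liability $F$. The exponential indifference price at risk aversion $\alpha=1/\tau$ is $C^\alpha(F)=K^0(\tau)-K^F(\tau)$, where the superscript indicates the liability. Its limits are found in [18] for cone constraints, and the case of general convex constraints is left open there.

**Theorem 5.3.** *Suppose that Assumption 1 holds. Let $\zeta^\star$ be the minimal entropy density of the recession cone market, given by Lemma 3.4 with $q=1$. Then*
$$\lim_{\alpha\to0}C^\alpha(F)=E[\zeta^\star F],\qquad\lim_{\alpha\to\infty}C^\alpha(F)=\sup_\eta E\Big[\zeta\Big(F-\int\chi(\sigma(\eta+\theta))\,dr\Big)\Big],$$
*where the supremum is over kernels with finite entropy.*

The second limit has the dual form of the constrained superreplication price of Cvitanić et al. [10].

*Proof.* As $\tau\downarrow0$, $K^F(\tau)$ decreases to $\inf_\eta K^F_0(\eta)$. For $F=0$ this infimum is $0$. This proves the second limit.

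For the first, let $\zeta^0_\tau$ and $\zeta^F_\tau$ be $1/\tau$-optimal in the two dual problems. Using each in the other problem gives
$$E[\zeta_\tau^0F]-1/\tau\le C^\alpha(F)\le E[\zeta^F_\tau F]+1/\tau.$$
By Lemma 3.3, $K(\tau)/\tau\to D(1)$ in both problems. Since $K_\tau=K_1+(\tau-1)D_1$, the entropies of both densities tend to the minimum $D(1)$.

The densities of kernels form a convex set. As in Csiszár [8], the parallelogram identity and Pinsker's inequality give $L^1$-convergence of both families to $\zeta^\star$. Their bounded entropy and the exponential moments of $F$ make the products with $F$ uniformly integrable. ∎

# Chapter 6. Conclusions

The utilities covered by scalar quadratic BSDEs determine, up to ties, the unanimous long-run ranking of regular markets by the classes $\mathcal U(L)$. They also generate all additive valuations that respect such a ranking. Several questions remain.

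(i) The rates of Definition 2.3 are worst-case and best-case over the past. In a factor model with an unbounded state space they may differ, and Theorem 4.1 then leaves a gap between its two parts.

(ii) The horizon $n_0$ depends on $L$. We have not obtained one horizon for all concave utilities. Already in [23], such a statement requires a condition on the extreme tails.

(iii) Ties are not treated. Two markets that differ only in their liabilities have the same rates $D(q)$. Long-run indifference prices for general utilities therefore require a finer analysis.

(iv) Lemma 3.2 uses the continuity of the density processes. An extension to markets with jumps would have to control the overshoot.
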